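\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prooftitle}[1]{\medskip\noindent\textsc{Proof #1}\par\noindent}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Graphical models with log-concave factors:\\ maximum likelihood without the curse of dimensionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider densities on $\R^d$ that factorise over the cliques of an undirected graph into log-concave factors. The logarithm of such a density is a sum of concave components, and it can be fitted by maximum likelihood with no tuning parameter. It has been an open question whether a general graph improves on the slow rate $n^{-2/(d+1)}$ of unstructured log-concave density estimation. We show that it does. With $m$ factors, each involving at most $r\ge2$ variables, the squared Hellinger risk is at most $d^{(r-1)/(r+1)}(m/n)^{2/(r+1)}$, up to a logarithmic factor and a constant depending only on $r$. No smoothness or positivity is assumed, and the dependence between variables may be arbitrarily strong. Up to logarithmic factors, the bound is minimax optimal for every fixed graph, for growing lattices and for unknown trees. We also prove consistency under misspecification for every graph, and show that for fixed $r$ the estimator can be approximated in polynomial time.
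\end{abstract}

\section{Introduction}
\label{Sec:intro}

Log-concave densities form one of the few multivariate nonparametric classes that can be fitted by maximum likelihood without a bandwidth or a penalty \citep{CSS2010}. The price is a severe curse of dimensionality. With $n$ observations in $\R^d$, $d\ge2$, the minimax risk in squared Hellinger distance is $n^{-2/(d+1)}$, up to logarithmic factors \citep{KS2016,KDR2019}. Conditional independence is the usual way to structure a high-dimensional distribution, so it is natural to ask whether it helps here. Formally, let $G$ be an undirected graph on $\{1,\ldots,d\}$ with maximal cliques $C_1,\ldots,C_m$, and consider densities
\begin{equation}
\label{Eq:graph}
f(x)=\exp\biggl\{-\sum_{j=1}^m V_j(x_{C_j})\biggr\},
\end{equation}
where each $V_j$ is convex and may take the value $+\infty$. \citet{KKRSS2022} introduced this model, showed that its maximum likelihood estimator (MLE) solves a finite-dimensional convex problem, and proved consistency when $G$ is a disjoint union of cliques. If the model is correct, the theory for the unstructured class also applies to this estimator, but it yields only the unstructured rate. To our knowledge, no rate reflecting a general graph has been obtained.

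We answer this question using an idea that \citet{CS2014} developed for regression. They placed a shape constraint on each component of an additive function and maximised the likelihood without a penalty. The key to their consistency proof, their Lemma~7, is that the constraints prevent a component from being large unless the sum is large. In \eqref{Eq:graph} the components share variables and are not identifiable, and we need bounds that do not deteriorate with $d$. Lemma~\ref{Lem:comp} below provides the counterpart. It shows that, once the components are suitably normalised, all of them can be capped at a height of order $\log n$ with a negligible change to the density.

Our main result, Theorem~\ref{Thm:rate}, implies that if no clique has more than $r\ge2$ vertices, then the risk of the MLE is at most
\begin{equation}
\label{Eq:rho}
\rho_n=d^{(r-1)/(r+1)}\Bigl(\frac mn\Bigr)^{2/(r+1)},
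\end{equation}
up to a logarithmic factor and a constant depending only on $r$. Thus the size of the largest clique replaces the dimension in the exponent of $n$, and treewidth plays no role. Table~\ref{Tab:rates} gives examples. More generally, the factors may act on linear projections of $x$, as in an additive index model with known indices.

\begin{table}[!ht]
\centering
\begin{tabular}{l c c}\hline
structure & risk bound & matching lower bound\\\hline
any fixed graph with largest clique of size $r$ & $n^{-2/(r+1)}$ & yes\\
path, cycle or square lattice & $d\,n^{-2/3}$ & yes\\
unknown tree & $d\,n^{-2/3}$ & yes\\
all pairwise interactions & $d^{5/3}n^{-2/3}$ & in $n$ only\\
$m$ projections of rank at most $r$ & $\rho_n$ & for some projections\\\hline
\end{tabular}
\caption{Squared Hellinger risk of the MLE, ignoring logarithmic factors.}
\label{Tab:rates}
\end{table}

Section~\ref{Sec:model} defines the estimator and establishes its consistency. Upper and lower bounds on the risk are given in Section~\ref{Sec:rates}, and a polynomial-time algorithm in Section~\ref{Sec:compute}. All proofs are in the Appendix.

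Other work has escaped the curse of dimensionality for log-concave densities through independent components \citep{SY2012,KCR2024} or homothetic level sets \citep{XS2021}. Under smoothness rather than shape assumptions, rates are known for forests \citep{LXGGLW2011} and for Markov random fields with Lipschitz densities \citep{VTA2024,VTA2025}. For strictly positive densities on a cube, the last of these papers obtains an exponent governed by the clique size. Our densities may be discontinuous and may have unbounded or nearly degenerate support, and the dependence on $d$ is explicit.

Several of our tools are borrowed. The tent functions come from \citet{CSS2010} and \citet{KKRSS2022}, and the compactness argument for consistency from \citet{DSS2011}. Lemma~\ref{Lem:planes} refines the polyhedral approximation of \citet{Dudley1974} and \citet{BI1975}. The code length inequality is that of \citet{BC1991}. Random rounding goes back to Maurey \citep{Pisier1981} and was applied to likelihoods by \citet{BHLL2008}; our multilevel form resembles the debiasing scheme of \citet{RG2015}. The lower bounds remove caps from a convex body, as in \citet{KS2016}, and the algorithm follows \citet{ADSSV2019}.

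\section{Graphical models with shape constraints}
\label{Sec:model}

\subsection{Maximum likelihood estimation}

A \emph{dictionary} $\cE$ is a collection of $N$ non-zero subspaces of $\R^d$, each of dimension at most $r$, that together span $\R^d$. Write $\pi_E$ for the orthogonal projection onto $E$, and $\pi_j=\pi_{E_j}$. For $m\le N$, let $\cF(\cE,m)$ be the set of densities
\[
f=e^{-V},\qquad V(x)=\sum_{j=1}^mV_j(\pi_jx),
\]
where $E_1,\ldots,E_m\in\cE$ and each $V_j:E_j\to(-\infty,\infty]$ is convex and lower semicontinuous. This set can be non-empty only if $d\le rm$. We write $\cF(\cE)=\cF(\cE,N)$. The model \eqref{Eq:graph}, denoted $\cF_G$, is obtained by letting $\cE$ consist of the coordinate subspaces of the maximal cliques. An unknown graph is handled by letting $\cE$ contain all coordinate subspaces of dimension $r$.

Let $\Pn$ be the empirical distribution of $X_1,\ldots,X_n$. The MLE $\hat f_n$ maximises $\Pn\log f$. To describe it, let $\cE=\{E_1,\ldots,E_m\}$, and for $y=(y_{ij})\in\R^{n\times m}$ define
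\begin{equation}
\label{Eq:tent}
T_j(z;y)=\min\biggl\{\sum_{i=1}^n\lambda_iy_{ij}:\ \lambda_i\ge0,\ \sum_{i=1}^n\lambda_i=1,\ \sum_{i=1}^n\lambda_i\pi_jX_i=z\biggr\},
\end{equation}
with $\min\emptyset=\infty$. The function $V_y(x)=\sum_jT_j(\pi_jx;y)$ is finite exactly on a compact polytope $Q$, which contains the data and does not depend on $y$. Let $f_y$ be the density proportional to $e^{-V_y}$, and set
\[
J(y)=\frac1n\sum_{i,j}y_{ij}+\log\int_Qe^{-V_y},\qquad
\cY=\Bigl\{y:\ y_{ij}\ge0,\ \sum_{i,j}y_{ij}\le4nd\Bigr\}.
\]

\begin{prop}
\label{Prop:exist}
Suppose that $X_1,\ldots,X_n$ do not lie in a hyperplane. Then the MLE over $\cF(\cE)$ exists and is unique up to null sets. It equals $f_y$ for any minimiser $y$ of $J$ over $\cY$, and $\Pn\log\hat f_n=-\min_{\cY}J$.
\end{prop}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\item For graphs, the reduction to tent functions is due to \citet{KKRSS2022}. We include a proof because we need the explicit compact set $\cY$.
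\item The class $\cF(\cE,m)$ is a finite union of classes of this type, so an MLE exists there too.
\end{enumerate}

\subsection{Consistency of the MLE}

Here the dictionary is fixed, and the model need not be correct. We assume:
\begin{enumerate}
\item[\textbf{(A.1)}] $X_1,X_2,\ldots$ are independent, with common distribution $P$.
\item[\textbf{(A.2)}] $P$ has a finite first moment and is not supported on a hyperplane.
\end{enumerate}

\begin{thm}
\label{Thm:cons}
Assume \textbf{(A.1)} and \textbf{(A.2)}. Then $P\log f$ has a maximiser $f^*$ over $\cF(\cE)$, unique up to null sets, and $\int|\hat f_n-f^*|\to0$ almost surely.
\end{thm}

In particular, the MLE in $\cF_G$ is consistent for every graph $G$.

\section{Rates of convergence}
\label{Sec:rates}

\subsection{Upper bounds}

From now on, $d$, $m$ and $\cE$ may vary with $n$. Write $h^2(f,g)=\int(\sqrt f-\sqrt g)^2$, $\mathrm{KL}(f,g)=\int f\log(f/g)$ and $L=\log(nN)$. Our conditions are:
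\begin{enumerate}
\item[\textbf{(B.1)}] $P$ has a log-concave density $f_0$, not necessarily in $\cF(\cE,m)$.
\item[\textbf{(B.2)}] $r\ge2$, $n\ge3$, and $\cF(\cE,m)$ is non-empty.
\end{enumerate}

\begin{thm}
\label{Thm:rate}
Assume \textbf{(A.1)}, \textbf{(B.1)} and \textbf{(B.2)}. There exist $c_r,C_r>0$, depending only on $r$, such that if $L^4\rho_n\le c_r$, then with probability at least $1-4n^{-2}$,
\begin{equation}
\label{Eq:main}
\frac12h^2(f,f_0)\le\Pn\log\frac{f_0}{f}+C_rL^4\rho_n\qquad\text{for every }f\in\cF(\cE,m).
\end{equation}
\end{thm}

Since the inequality is uniform in $f$, it applies to approximate maximisers of the likelihood as well as to the MLE.

\begin{cor}
\label{Cor:risk}
Assume \textbf{(A.1)}, \textbf{(B.1)} and \textbf{(B.2)}, and let $n>d$. If $\tilde f_n\in\cF(\cE,m)$ satisfies $\Pn\log\tilde f_n\ge\Pn\log f-1/n$ for all $f\in\cF(\cE,m)$, then
\[
\E h^2(\tilde f_n,f_0)\le2\inf_{f\in\cF(\cE,m)}\mathrm{KL}(f_0,f)+C_r'\,L^4\rho_n,
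\]
where $C_r'$ depends only on $r$.
\end{cor}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\item In a correct model, a risk of $\alpha$ is attained with $m\,d^{(r-1)/2}\alpha^{-(r+1)/2}$ observations, up to logarithmic factors. The covariance matrix of $P$ does not enter.
\item If the graph is unknown but $m$ is given, then $N\le d^r$, so only the constant changes.
\item We require each factor to be log-concave. A log-concave density that is Markov with respect to $G$ need not have such a factorisation; see \citet{KKRSS2022}. Such densities are covered only through the first term in Corollary~\ref{Cor:risk} and through Theorem~\ref{Thm:cons}.
\end{enumerate}

\subsection{Minimax lower bounds}

Let $\mathcal{R}_n(\cF)=\inf_{\tilde f}\sup_{f_0\in\cF}\E h^2(\tilde f,f_0)$, where the infimum is over all estimators.

\begin{thm}
\label{Thm:lower}
Let $r\ge2$.
\begin{enumerate}[(a)]
\item If $G$ contains $q\ge1$ disjoint cliques of size $r$, then $\mathcal{R}_n(\cF_G)\ge c\min\{1,qn^{-2/(r+1)}\}$, where $c>0$ depends only on $r$.
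\item Let $A\in\mathbb{N}$, $d\ge2A+r$ and $2d\le m\le d^A$. There is a dictionary $\cE$ of $m$ subspaces with $\mathcal{R}_n(\cF(\cE))\ge c\min(1,\rho_n)$, where $c>0$ depends only on $r$ and $A$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks}:
\begin{enumerate}[1.]
\item Part (a) matches the upper bound, up to logarithmic factors, whenever $m=O(q)$. This gives the first three rows of Table~\ref{Tab:rates}.
\item Part (b) shows that none of the three exponents in \eqref{Eq:rho} can be improved for general dictionaries. For dense graphs we have not determined the optimal power of $d$, and we make no claim about the optimal power of the logarithm.
\end{enumerate}

\section{Computational aspects}
\label{Sec:compute}

By Proposition~\ref{Prop:exist}, it suffices to minimise $J$ over the simplex $\cY$. This function is convex, and one draw from the log-concave density $f_y$ gives an unbiased estimate of a subgradient. Table~\ref{Tab:code} sets out the resulting algorithm.

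\begin{table}[!ht]
\begin{tabular}{l p{13cm}}\hline
\textbf{Step 1}: & \textbf{Initialisation}: set $y^1=0$, $T=36n^6d^2m$, $\eta=6nd/\sqrt{mT}$ and $t=1$.\\
\textbf{Step 2}: & \textbf{Sampling}: draw $Z$ from $f_{y^t}$, to within $1/(nT)$ in total variation.\\
\textbf{Step 3}: & \textbf{Linear programs}: for each $j$, find weights $(\lambda_{ij})_{i=1}^n$ attaining $T_j(\pi_jZ;y^t)$.\\
\textbf{Step 4}: & \textbf{Update}: let $y^{t+1}$ be the projection onto $\cY$ of $\bigl(y^t_{ij}-\eta(n^{-1}-\lambda_{ij})\bigr)_{ij}$. If $t<T$, increase $t$ by one and return to Step~2.\\
\textbf{Step 5}: & \textbf{Output}: return $\bar y=T^{-1}\sum_{t=1}^Ty^t$, which specifies $f_{\bar y}$.\\\hline
\end{tabular}
\caption{A stochastic subgradient algorithm for the MLE.}
\label{Tab:code}
\end{table}

\begin{prop}
\label{Prop:compute}
Fix $r$. Let $\cE$ consist of $m$ coordinate subspaces, and suppose that the sample covariance matrix has condition number $\kappa<\infty$. The algorithm in Table~\ref{Tab:code} can be run with a number of arithmetic operations polynomial in $n$, $m$ and $\log\kappa$. With probability at least $1-2/n$, its output satisfies $\Pn\log f_{\bar y}\ge\Pn\log\hat f_n-1/n$.
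\end{prop}

Taking all $\binom dr$ coordinate subspaces, we conclude that any density \eqref{Eq:graph} with cliques of size at most $r$ can be learnt in polynomial time, with no knowledge of the graph. Up to logarithmic factors, $d^{(3r-1)/2}\alpha^{-(r+1)/2}$ observations suffice for risk $\alpha$. The running time is a polynomial of high degree, and we have not studied the algorithm numerically.

\section{Appendix}

Unless stated otherwise, $C$ denotes a constant depending only on $r$, whose value may change between occurrences. We call $f\in\cF(\cE,m)$ \emph{smooth} if every $V_j$ is finite, Lipschitz and continuously differentiable.

\begin{lem}
\label{Lem:smooth}
For each $f\in\cF(\cE,m)$, there are smooth densities $f_t$, built on the same subspaces, and numbers $Z_t\downarrow1$ such that $Z_tf_t\downarrow f$ pointwise as $t\to\infty$.
\end{lem}

\begin{proof}
Let $V_j^*$ be the convex conjugate of $V_j$, and set $V_j^t(y)=\sup_{|u|\le t}\{\langle u,y\rangle-V_j^*(u)-|u|^2/t\}$. For large $t$, this is the conjugate of a proper, strongly convex function with bounded domain, so it is Lipschitz and continuously differentiable. It increases to $V_j$.

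Since $e^{-V}$ is a log-concave density, there is a point $x_0$ and a sphere centred at $x_0$ on which $V>V(x_0)+1$. By compactness, $V^t=\sum_jV_j^t\circ\pi_j$ exceeds $V(x_0)+1\ge V^t(x_0)+1$ on this sphere for large $t$. Hence $Z_t=\int e^{-V^t}$ is finite, and $Z_t\downarrow1$ by dominated convergence. Take $f_t=e^{-V^t}/Z_t$.
\end{proof}

The next lemma controls the components through their sum. It uses the theorem of \citet{Prekopa1973} that integrating out some variables of a log-concave function leaves a log-concave function.

\begin{lem}
\label{Lem:comp}
Let $f=e^{-V}$ be smooth, and let $D=\max_{|z|\le1/10}V(z)-\min V$.
\begin{enumerate}[(i)]
\item The marginal density of $f$ on any subspace of dimension $k\ge1$ is at most $e\{10\sqrt d(d+D)\}^k$.
\item We can write $V=c_f+\sum_j\psi_j\circ\pi_j$, where $\psi_j\ge0$, $\psi_j-V_j$ is affine, and $c_f\ge\min V-d$.
\item For these $\psi_j$, every non-empty $S\subseteq\{1,\ldots,m\}$ and every $R'\ge1$,
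\[
\int_{|x|\le R'}\exp\biggl\{\sum_{j\in S}\psi_j(\pi_jx)\biggr\}f(x)\,dx\le\bigl\{150R'\sqrt d(d+D)\bigr\}^{r|S|}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) By convexity, for $t\in[0,1]$, $|z|\le1/10$ and all $x$,
\begin{equation}
\label{Eq:shrink}
V\bigl((1-t)x+tz\bigr)\le V(x)+tD.
\end{equation}
Let $f_E$ be the marginal density on $E$, and take $t=1/\{2(d+D)\}$. For $y,z\in E$ with $|z|\le1/10$, integration over $E^\perp$ gives\[
f_E\bigl((1-t)y+tz\bigr)\ge(1-t)^de^{-tD}f_E(y)\ge f_E(y)/e.
\]
A ball of radius $t/10$ in $E$ has volume at least $\{10\sqrt d(d+D)\}^{-k}$, and $f_E$ integrates to one. This proves (i).

(ii) Let $X$ have density $f$, and let $Z_j=\pi_jX$. We subtract from $V_j$ the average of its tangent planes:
\[
\psi_j(y)=\E\bigl\{V_j(y)-V_j(Z_j)-\langle\nabla V_j(Z_j),y-Z_j\rangle\bigr\}\ge0.
\]
Direct substitution shows that
\begin{equation}
\label{Eq:centred}
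\E\nabla\psi_j(Z_j)=0,\qquad\E\psi_j(Z_j)=\E\langle\nabla\psi_j(Z_j),Z_j\rangle.
\end{equation}
If $Y$ has density $e^{-U}$ on a space of dimension $k$, with $U$ convex and Lipschitz, then integration by parts gives
\begin{equation}
\label{Eq:parts}
\E\nabla U(Y)=0,\qquad\E\langle\nabla U(Y),Y\rangle=k.
\end{equation}
Applying this to $V$, we find that $\sum_j\psi_j\circ\pi_j=V-\E V(X)+d$. So $c_f=\E V(X)-d\ge\min V-d$.

(iii) Let $E=\sum_{j\in S}E_j$, of dimension $k\le r|S|$, and let $Y=\pi_EX$. Put $U=-\log f_E$ and $\psi_S=\sum_{j\in S}\psi_j\circ\pi_j$. The function $U$ is Lipschitz because $V$ is. Since $\psi_S$ is constant along $E^\perp$, the function $W=U-\psi_S$ on $E$ satisfies
\[
e^{-W(y)}=\int_{E^\perp}\exp\biggl\{-c_f-\sum_{j\notin S}\psi_j\bigl(\pi_j(y+w)\bigr)\biggr\}\,dw,
\]
so it is convex by Pr\'ekopa's theorem. By \eqref{Eq:centred} and \eqref{Eq:parts}, we have $\E\nabla W(Y)=0$ and $\E\langle\nabla W(Y),Y\rangle=k-\E\psi_S(Y)$. Therefore, for every $y\in E$,
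\[
W(y)\ge\E\bigl\{W(Y)+\langle\nabla W(Y),y-Y\rangle\bigr\}=\E U(Y)-k.
\]
Thus $e^{-W}\le e^k\sup f_E$. The integral in (iii) is at most $\int_{y\in E,|y|\le R'}e^{-W}\le(2eR')^k\sup f_E$. Now apply (i), noting that $20e^2<150$.
\end{proof}

\begin{prooftitle}{of Proposition~\ref{Prop:exist}}
Since $T_j(\pi_jX_i;y)\le y_{ij}$, we have $-\Pn\log f_y\le J(y)$. Moreover, $J$ is continuous and $\cY$ is compact. For everything except uniqueness, it therefore suffices to show that $\min_{\cY}J\le-\Pn\log f$ for all $f\in\cF(\cE)$. By Lemma~\ref{Lem:smooth}, we may take $f$ to be smooth.

Let $\psi=\sum_j\psi_j\circ\pi_j$ be as in Lemma~\ref{Lem:comp}(ii), and let $x^*$ minimise $\psi$. Then $\psi(x^*)\le d$ and $-\Pn\log f=\Pn\psi+\log\int e^{-\psi}$. Suppose that $u=\Pn\psi/d>4$. Convexity gives $\psi(x)/u\ge\psi\bigl(x^*+(x-x^*)/u\bigr)-d$, so
\[
\log\int e^{-\psi/u}\le\log\int e^{-\psi}+d\log u+d.
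\]
Replacing $\psi$ by $\psi/u$ thus lowers $\Pn\psi+\log\int e^{-\psi}$ by at least $d(u-2-\log u)>0$. We may therefore assume that $\Pn\psi\le4d$. Then $y_{ij}=\psi_j(\pi_jX_i)$ defines a point of $\cY$ with $V_y\ge\psi$, and so $J(y)\le-\Pn\log f$.

If $f_1$ and $f_2$ are both maximisers, then they are positive on the convex hull of the data. Their normalised geometric mean lies in $\cF(\cE)$, and its log-likelihood is larger by $-\log\int\sqrt{f_1f_2}$. Hence $f_1=f_2$ almost everywhere.
\end{prooftitle}

Both of the next two theorems use the following observation. If $\psi\ge0$ is convex, then $\psi\ge\psi(z)$ on some open halfspace with $z$ on its boundary. Consequently, if every open halfspace whose closure contains $z$ has $\Pn$-measure at least $\beta$, then
\begin{equation}
\label{Eq:depth}
\psi(z)\le\beta^{-1}\Pn\psi.
\end{equation}
We also use the inequality of \citet{VC1971}: for $nt^2\ge2$, with $H$ ranging over open halfspaces,
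\begin{equation}
\label{Eq:VC}
\mathbb{P}\Bigl(\sup_H|\Pn(H)-P(H)|>t\Bigr)\le4(2n+1)^{d+1}e^{-nt^2/8}.
\end{equation}

\begin{prooftitle}{of Theorem~\ref{Thm:cons}}
Choose finitely many support points of $P$ whose convex hull contains a ball $B(x_0,2c)$. Any open halfspace whose closure meets $B_0=B(x_0,c)$ contains the open ball of radius $c$ about one of these points. By \eqref{Eq:VC}, there is therefore $\beta>0$ such that, almost surely, \eqref{Eq:depth} holds on $B_0$ for all large $n$. Almost surely, we also have $\Pn\to P$ weakly and $\Pn|x|\to P|x|$, so that $\Pn g\to Pg$ for all Lipschitz $g$. We work on this event.

By Proposition~\ref{Prop:exist}, $\hat f_n=\exp(-c_n-\sum_j\psi_{n,j}\circ\pi_j)$, with $\psi_{n,j}\ge0$ and $\Pn\sum_j\psi_{n,j}\circ\pi_j\le4d$. Thus $\sum_j\psi_{n,j}\circ\pi_j\le4d/\beta$ on $B_0$. Since $\int\hat f_n=1$, the constants $c_n$ are bounded below. They are bounded above because $c_n\le-\Pn\log\hat f_n\le-\Pn\log g$ for any fixed smooth $g\in\cF(\cE)$.

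So the $\hat f_n$ are uniformly bounded, and at least some $c'>0$ on $B_0$. The convex sets $\{\hat f_n\ge c'/e\}$ contain $B_0$ and have bounded volume, so they lie in a common ball. Log-concavity now gives a common envelope $\hat f_n(x)\le e^{a-b|x|}$ with $b>0$.

We use a compactness property of convex functions \citep[Proposition~7.2 and Theorems~7.6 and~7.17]{RW1998}. Any sequence of non-negative convex functions that is uniformly bounded on a ball has a subsequence with a lower semicontinuous convex limit $\psi$, in the following sense. It converges pointwise off the boundary of $\{\psi<\infty\}$, and $\liminf\psi_n(y_n)\ge\psi(y)$ whenever $y_n\to y$.

Every subsequence thus has a further subsequence along which $c_n\to c_\infty$ and $\psi_{n,j}\to\psi_j$ in this sense. Along it, $\hat f_n\to f=\exp(-c_\infty-\sum_j\psi_j\circ\pi_j)$ almost everywhere and, by the envelope, in $L_1$. In particular, $f\in\cF(\cE)$. Skorokhod's representation and Fatou's lemma give $\liminf\Pn(\psi_{n,j}\circ\pi_j)\ge P(\psi_j\circ\pi_j)$. Hence, for every smooth $g\in\cF(\cE)$,
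\[
P\log f\ge\limsup\Pn\log\hat f_n\ge\lim\Pn\log g=P\log g.
\]
By Lemma~\ref{Lem:smooth}, $f$ maximises $P\log f$ over $\cF(\cE)$. The maximiser is unique by the geometric mean argument above, and the result follows.
\end{prooftitle}

The proof of Theorem~\ref{Thm:rate} needs two approximation lemmas. In both, $n$ exceeds a threshold depending only on $r\ge2$, and
\[
\log n\le L\le n^{1/6},\qquad R=4\sqrt r\,L,\qquad B=(2r+6)\log n,\qquad\frac1n\le\epsilon\le\frac12.
\]
We set $K=\lceil2\log_2n\rceil$ and $\gamma=1/\{40(K+1)\}$, and for $p\in(0,1]$ and $s\ge0$ we define
\[
\delta_p(s)=\gamma\max\{(p\epsilon s)^{1/2},\epsilon s\}.
\]
The function $\psi:\R^r\to[0,\infty)$ is convex and continuously differentiable, with $\psi(z)\le b\le n$ for $|z|\le1/10$.

The first lemma approximates $\psi$ by tangent planes. Larger errors are allowed where $\psi$ is steep, because there they can be offset by moving the argument slightly towards the origin.

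\begin{lem}
\label{Lem:planes}
There is a function $s(\cdot)\ge0$ on $\{|x|\le R\}$, and for each $p\in(0,1]$ a set $\cT_p$ of tangent planes of $\psi$, with coefficients at most $n^3$ in absolute value, such that
\[
|\cT_p|\le CL^{3r/2}(L+b)\,\epsilon^{-(r-1)/2}p^{-1/2},
\]
and, for $|x|\le R$,
\begin{equation}
\label{Eq:planes}
\max_{a\in\cT_p}a(x)_+\ge\min\bigl\{\psi((1-\epsilon)x),B\bigr\}-\epsilon b+\frac{\epsilon s(x)}{40}-\delta_p(s(x))-n^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Let $s_1=40(B+b)/\epsilon\le80n^2$ and $G=\{x:|x|\le R,\ \psi(x)\le B+b\}$. Define $G_0=\{x\in G:|\nabla\psi(x)|\le n^{-3}\}$, and for each $s\in\{s_1,s_1/2,s_1/4,\ldots\}$ with $s>n^{-3}$, define
\[
G_s=\{x\in G:s/2<|\nabla\psi(x)|\le s\}.
\]
There are at most $CL$ of these sets, and tangent planes at their points have coefficients bounded by $n^3$.

\emph{Covering $G_s$.} Split $G_s$ into $2r$ pieces, according to the index and sign of the partial derivative of largest modulus. By symmetry, consider the piece on which $y=\nabla\psi(x)$ has $y_r=\max_i|y_i|$, so that $s/(2\sqrt r)\le y_r\le s$. With $\sigma=\min(s,\sqrt s)$, put
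\[
u=\Bigl(x_1,\ldots,x_{r-1},\frac{\psi(x)}{\sigma}\Bigr),\qquad
v=\Bigl(\frac{y_1}{y_r},\ldots,\frac{y_{r-1}}{y_r},-\frac{\sigma}{y_r}\Bigr).
\]
Let $x'$ be another point of the piece, with corresponding $y',u',v'$, and write $\Delta(x,x')=\psi(x)-\psi(x')-\langle y',x-x'\rangle\ge0$. Expanding both sides gives
\[
\frac{\Delta(x,x')}{y_r'}+\frac{\Delta(x',x)}{y_r}=\langle u-u',v-v'\rangle\le\frac14\bigl|(u+v)-(u'+v')\bigr|^2.
\]
Hence $\Delta(x,x')\le\delta_p(s)$ whenever $u+v$ and $u'+v'$ lie in a common cube of side $\lambda=\{\delta_p(s)/(rs)\}^{1/2}$. Partition $\R^r$ into such cubes. For each cube that contains a value of $u+v$, choose one corresponding point and put its tangent plane in $\cT_p$.

Each of the first $r-1$ coordinates of $u+v$ ranges over an interval of length $2R+2$. The last ranges over an interval of length at most $\Lambda\min(1,s^{-1/2})$, where $\Lambda=2R+B+b+2\sqrt r$. For $s\le1$ this is because $\psi$ varies by at most $2Rs$ on $G_s$, and for $s>1$ it is because $0\le\psi\le B+b$. The two terms in the definition of $\delta_p$ give
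\[
\lambda^{-2}\le\frac{r}{\gamma\epsilon},\qquad s^{-1/2}\lambda^{-2}\le\frac{r}{\gamma(p\epsilon)^{1/2}}.
\]
The number of planes chosen for $G_s$ is therefore at most
\[
CR^{r-1}\Lambda\,(1+\lambda^{-1})^{r-2}\bigl(1+2\lambda^{-1}+s^{-1/2}\lambda^{-2}\bigr)
\le CR^{r-1}\Lambda\,\gamma^{-r/2}\epsilon^{-(r-1)/2}p^{-1/2}.
\]
Finally, add the tangent plane at one point of $G_0$, if this set is non-empty. Summing over $s$ gives the bound on $|\cT_p|$.

\emph{Proof of \eqref{Eq:planes}.} Any affine minorant $a$ of $\psi$ satisfies
\begin{equation}
\label{Eq:intercept}
a(0)\le b-|\nabla a|/10.
\end{equation}
In particular, $|\nabla\psi(0)|\le10b<s_1$. Given $x$, let $\theta\ge0$ be the smallest number for which $\theta=1-\epsilon$, or $\psi(\theta x)=B+b$, or $|\nabla\psi(\theta x)|=s_1$. By continuity, $z=\theta x$ lies in $G_0$ or in some $G_s$.

If $z\in G_0$, set $s(x)=0$. The third stopping condition does not hold, so $\psi(z)\ge\min\{\psi((1-\epsilon)x),B\}$. The plane chosen for $G_0$ satisfies $a(x)\ge\psi(z)-4Rn^{-3}$, and \eqref{Eq:planes} follows.

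Otherwise, let $s(x)$ be the $s$ for which $z\in G_s$. There is $a\in\cT_p$ with $|\nabla a|>s/2$ and $a(z)\ge\psi(z)-\delta_p(s)$. By \eqref{Eq:intercept}, and since $1-\theta\ge\epsilon$,
\[
a(x)_+\ge\theta a(x)=a(z)-(1-\theta)a(0)\ge\Bigl\{\psi(z)-(1-\theta)b+\frac{\epsilon s}{40}\Bigr\}+\frac{\epsilon s}{40}-\delta_p(s).
\]
Under the first stopping condition, the term in braces is at least $\psi((1-\epsilon)x)-\epsilon b$. Under each of the other two, it is at least $B$.
\end{proof}

The second lemma combines these approximations at random. Its output is biased in the right direction, so the errors of different components will not accumulate coherently.

\begin{lem}
\label{Lem:code}
There is an alphabet with at most $n^C$ letters, and a rule assigning continuous functions $\Phi_\omega$ on $\R^r$ to certain finite words $\omega$, both depending only on $n$ and $r$, with the following property. For each $\psi$ there is a random word $\omega$, taking finitely many values, whose length satisfies
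\[
\E|\omega|\le CL^{3r/2}(L+b)\,\epsilon^{-(r-1)/2},
\]
and such that, for all $|x|\le R$,
\[
\E\Phi_\omega(x)\le\psi(x),\qquad
\E e^{-\Phi_\omega(x)}\le\exp\bigl[-\min\{\psi((1-\epsilon)x),B\}+\epsilon b+3n^{-2}\bigr].
\]
\end{lem}

\begin{proof}
The alphabet consists of two terminators, $0$ and $1$, and the affine functions with coefficients in $n^{-4}\mathbb{Z}\cap[-2n^3,2n^3]$. An admissible word is a sequence of lists of affine letters, numbered $0,\ldots,k^*$, with list $k$ followed by a terminator $\xi_k$. Let $\phi_k$ be the maximum of zero and the functions in lists $0,\ldots,k$, and define
\[
\Phi_\omega=\phi_0+\sum_{k<k^*}\xi_k2^k(\phi_{k+1}-\phi_k).
\]

Given $\psi$, let $p_k=2^{-k}$. Round each $a\in\cT_{p_k}$ to a letter $a^\flat$ with $a-n^{-2}\le a^\flat\le a$ on $\{|x|\le R\}$, and let these letters form list $k$, for $k=0,\ldots,K$. Let $\xi_0,\ldots,\xi_{K-1}$ be independent Bernoulli variables with $\E\xi_k=p_k$, and set $\xi_K=0$. The word $\omega$ consists of lists $0,\ldots,k^*$, where $k^*=1+\max\{k:\xi_k=1\}$. Since $\mathbb{P}(k^*\ge k)\le4p_k$ and $\sum_kp_k^{1/2}<\infty$, Lemma~\ref{Lem:planes} gives the bound on $\E|\omega|$. Also, $\E\Phi_\omega=\phi_K\le\psi$ on the ball.

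Now fix $x$, and write $s=s(x)$, $\delta_k=\delta_{p_k}(s)$ and
\[
\tau=\min\{\psi((1-\epsilon)x),B\}-\epsilon b+\epsilon s/40-2n^{-2}.
\]
By \eqref{Eq:planes}, $t_k=\min\{\phi_k(x),\tau\}$ is at least $\tau-\delta_k$. Thus $e_k=t_{k+1}-t_k$ lies in $[0,\delta_k]$, and
\[
\Phi_\omega(x)\ge t_0+\sum_{k<K}\xi_ke_k/p_k.
\]
For $z\ge0$ we have $e^{-z}\le\min(1,1-z+z^2/2)$. Hence
\[
\E\exp(-\xi_ke_k/p_k)\le\exp\bigl\{-e_k+\min(\delta_k,\delta_k^2/p_k)\bigr\}\le\exp(-e_k+\gamma\epsilon s),
\]
where the last step uses the definition of $\delta_{p_k}$. By independence, $\E e^{-\Phi_\omega(x)}\le\exp(-t_K+K\gamma\epsilon s)$. Finally, $p_K\le n^{-2}$ gives $t_K\ge\tau-\gamma\epsilon s-n^{-2}$. Since $(K+1)\gamma=1/40$, the terms involving $s$ cancel.
\end{proof}

\begin{prooftitle}{of Theorem~\ref{Thm:rate}}
The proof has five steps.

\textbf{Step 1: Reductions}. An invertible affine change of variables preserves Hellinger distances and likelihood ratios, and maps $\cF(\cE,m)$ to a class of the same form with the same $r$, $m$ and $N$. We may therefore assume that $P$ has mean zero and identity covariance. We identify each $E\in\cE$ isometrically with a subspace of $\R^r$, and extend functions on $E$ to be constant in the orthogonal directions.

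Since $d\le rm$, we have $\rho_n\ge\max\{(m/n)^{2/(r+1)},\,d(rn)^{-2/3}\}$. For small $c_r$, the assumption $L^4\rho_n\le c_r$ therefore implies that $n$ exceeds any given threshold depending on $r$, and that $m\le n$, $d\le Cn^{2/3}$ and $L\le n^{1/6}$. We choose
\[
\epsilon=L^3\rho_n/d=L^3\{m/(dn)\}^{2/(r+1)}\in[1/n,1/2].
\]
By Lemma~\ref{Lem:smooth}, it suffices to prove \eqref{Eq:main} for smooth $f$. Since $h^2\le2$, we may also assume that $\Pn\log(f_0/f)\le1$.

\textbf{Step 2: An event of high probability}. Let
\[
\Omega=\bigl\{x:\ \|x\|_\infty\le R,\ |\pi_Ex|\le R\text{ for all }E\in\cE\bigr\}.
\]
Consider all words $\omega$ made of $m$ blocks, in which block $j$ is a label $E_j\in\cE$ followed by an admissible word $\omega_j$ from Lemma~\ref{Lem:code}. For each of these, set
\[
g_\omega(x)=\mathbbm{1}_\Omega(x)\exp\biggl\{-\sum_{j=1}^m\Phi_{\omega_j}(\pi_jx)\biggr\}.
\]
The combined alphabet has size $M\le N+n^C$, so $\log(2M)\le CL$. We claim that with probability at least $1-4n^{-2}$, all of the following hold:
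\begin{enumerate}[(a)]
\item $X_1,\ldots,X_n\in\Omega$;
\item $-\Pn\log f_0\le d\log(2R)+1$;
\item \eqref{Eq:depth} holds with $\beta=1/5$ for all $|z|\le1/10$;
\item for every word $\omega$,
\[
\frac12\Pn\log\frac{g_\omega}{f_0}\le\log\int\sqrt{f_0g_\omega}+\frac{|\omega|\log(2M)+2\log n}{n}.
\]
\end{enumerate}
A real log-concave variable $Z$ with mean zero and variance one has density at most one, and satisfies $\mathbb{P}(Z\ge0)\ge1/e$ and $\mathbb{P}(|Z|>t)\le e^{1-t}$ \citep[Section~5]{LV2007}. So (a) fails with probability at most $n(d+rN)e^{1-4L}\le n^{-2}$.

Let $u$ be the uniform density on $[-R,R]^d$. By Markov's inequality, $\Pn\log(u/f_0)>1$ with probability at most $e^{-n}$. Together with (a), this gives (b).

Every open halfspace whose closure meets $\{|z|\le1/10\}$ has $P$-measure at least $1/e-1/10>0.26$. By \eqref{Eq:VC}, (c) fails with probability at most $n^{-2}$.

For (d), apply Markov's inequality to $\prod_i(g_\omega/f_0)^{1/2}(X_i)$, whose mean is $(\int\sqrt{f_0g_\omega})^n$. The inequality for $\omega$ fails with probability at most $n^{-2}(2M)^{-|\omega|}$, and these bounds sum to at most $n^{-2}$.

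From now on, the data are fixed and satisfy (a)--(d).

\textbf{Step 3: Bounding and capping the components}. Let $D$, $c_f$ and $\psi_j$ be as in Lemma~\ref{Lem:comp}. By Step~1 and (b), $\Pn V\le CdL$. By Lemma~\ref{Lem:comp}(i) with $k=d$, we have $-\min V\le CdL+d\log(d+D)$. Also, $d\log(d+D)\le d\log(10d)+(d+D)/10$. Applying (c) to $V-\min V$ now gives
\[
D\le5(\Pn V-\min V)\le CdL+D/2.
\]
Thus both $D$ and $\Pn V-\min V$ are at most $CdL$. Let $b_j=\max_{|z|\le1/10}\psi_j(z)$. By (c) again,
\begin{equation}
\label{Eq:bsum}
\sum_jb_j\le5(\Pn V-c_f)\le5(\Pn V-\min V+d)\le CdL.
\end{equation}
In particular, $b_j\le n$.

Define the capped function $f^B=\exp\{-c_f-\sum_j\min(\psi_j\circ\pi_j,B)\}$. Then
\[
f\le f^B\le f\prod_j\bigl(1+e^{\psi_j\circ\pi_j-B}\bigr).
\]
Expand the product and apply Lemma~\ref{Lem:comp}(iii) with $R'=\sqrt dR$, for which $150R'\sqrt d(d+D)\le n^2$. This yields
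\begin{equation}
\label{Eq:cap}
\int_\Omega(f^B-f)\le\sum_{S\ne\emptyset}\bigl(n^{2r}e^{-B}\bigr)^{|S|}=(1+n^{-6})^m-1\le n^{-4}.
\end{equation}

\textbf{Step 4: Averaging over random words}. Apply Lemma~\ref{Lem:code} to each $\psi_j$, independently, and let $\omega$ be the resulting word of $m$ blocks. Write $\E_\omega$ for expectation over this word. By \eqref{Eq:bsum} and $d\le rm$,
\[
\frac{\log(2M)\,\E_\omega|\omega|+2\log n}{n}\le\frac{Cm}{n}L^{3r/2+2}\epsilon^{-(r-1)/2}=CL^{7/2}\rho_n.
\]
By (a) and Lemma~\ref{Lem:code}, $\E_\omega\Pn\log g_\omega\ge\Pn\log f+c_f$. Average (d) over $\omega$ and use Jensen's inequality. With $\bar f=e^{-c_f}\E_\omega g_\omega$, we obtain
\begin{equation}
\label{Eq:avg}
\frac12\Pn\log\frac{f}{f_0}\le\log\int\sqrt{f_0\bar f}+CL^{7/2}\rho_n.
\end{equation}
Independence of the blocks, Lemma~\ref{Lem:code} and \eqref{Eq:bsum} give
\begin{equation}
\label{Eq:fbar}
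\bar f(x)\le\exp\bigl(C\epsilon dL+3mn^{-2}\bigr)\,f^B\bigl((1-\epsilon)x\bigr)\mathbbm{1}_\Omega(x).
\end{equation}
The exponent here is at most $CL^4\rho_n$.

\textbf{Step 5: Undoing the contraction}. Let $f_\epsilon(x)=(1-\epsilon)^df((1-\epsilon)x)$, which is a density. Since $(1-\epsilon)\Omega\subseteq\Omega$, the Cauchy--Schwarz inequality and \eqref{Eq:cap} give
\[
\int_\Omega\bigl\{f_0(x)f^B((1-\epsilon)x)\bigr\}^{1/2}dx\le(1-\epsilon)^{-d/2}\Bigl\{1-\frac12h^2(f_0,f_\epsilon)+n^{-2}\Bigr\}.
\]
Combining this with \eqref{Eq:avg} and \eqref{Eq:fbar}, we find that
\[
\frac12\Pn\log\frac{f}{f_0}\le-\frac12h^2(f_0,f_\epsilon)+CL^4\rho_n.
\]
By \eqref{Eq:shrink} with $z=0$, we have $f_\epsilon\ge(1-\epsilon)^de^{-\epsilon D}f$. Hence
\[
h^2(f,f_\epsilon)\le\int|f-f_\epsilon|\le2\epsilon(d+D)\le CL^4\rho_n.
\]
Since $h^2(f_0,f_\epsilon)\ge\frac12h^2(f_0,f)-h^2(f,f_\epsilon)$, inequality \eqref{Eq:main} follows.
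\end{prooftitle}

\begin{prooftitle}{of Corollary~\ref{Cor:risk}}
If $L^4\rho_n>c_r$, the claim follows from $h^2\le2$. Otherwise, fix $f\in\cF(\cE,m)$ with $\mathrm{KL}(f_0,f)<\infty$, and let $W=\Pn\log(f_0/f)$. Markov's inequality gives $\mathbb{P}(W<-t)\le e^{-nt}$, so $\E W_+\le\mathrm{KL}(f_0,f)+1/n$. By Theorem~\ref{Thm:rate},
\[
\frac12\E h^2(\tilde f_n,f_0)\le\E W_++\frac1n+C_rL^4\rho_n+\frac4{n^2}.
\]
The result follows because $\rho_n\ge1/n$.
\end{prooftitle}

\begin{prooftitle}{of Theorem~\ref{Thm:lower}}
For (a), take $k=0$ and $I=1$. For (b), take $k=2A$, $q=\lfloor d/(k+r)\rfloor$ and $I=\lfloor\{m/(2q)\}^{1/k}\rfloor\ge1$. Constants may depend on $r$ and $k$. Put $\theta=1/I$ and
\[
\eta=c\min\bigl\{1/q,\ (I^k/n)^{2/(r+1)}\bigr\},
\]
with $c>0$ small. We then have $\eta\le\theta^2/8$; in case (b), this is because $I^2\le d\le Cq$.

\textbf{Step 1: One block}. Divide $[0,1]^k$ into cubes of side $\theta$. For each centre $a$, let $\ell_a(v)=\langle a,v\rangle-|a|^2/2$. When $k=0$, there is no variable $v$ and a single function $\ell_a=0$. Define the convex body
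\[
Q_0=\Bigl\{(v,y,t)\in[0,1]^k\times[0,1]^{r-1}\times\R:\ \max_a\ell_a(v)+|y|^2/2\le t\le k+r\Bigr\},
\]
whose volume lies between two positive constants. Divide $[0,1]^{r-1}$ into $\lfloor(8\eta)^{-1/2}\rfloor^{r-1}$ equal cubes. For each centre $u$ and each $a$, define the cap
\[
H_{a,u}=\bigl\{(v,y,t)\in Q_0:\ t<\ell_a(v)+\langle u,y\rangle-|u|^2/2+\eta\bigr\}.
\]
Write $\tau=t-\max_{a'}\ell_{a'}(v)-|y|^2/2\ge0$ and $\Gamma_a(v)=\frac12(|v-a|^2-\min_{a'}|v-a'|^2)$. The cap is then given by
\[
\tau+\Gamma_a(v)+|y-u|^2/2<\eta.
\]
The function $\Gamma_a$ vanishes on the cube centred at $a$, and is at least $\theta^2/4$ when $\|v-a\|_\infty\ge3\theta/4$. Hence $H_{a,u}$ is contained in $\{\|v-a\|_\infty<3\theta/4,\ |y-u|<\sqrt{2\eta},\ 0\le\tau<\eta\}$. It contains $\{\|v-a\|_\infty\le\theta/4,\ |y-u|<\sqrt\eta,\ 0\le\tau<\eta/2\}$, and this smaller set meets no other cap. Both sets have volume of order $\mu=\theta^k\eta^{(r+1)/2}$.

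\textbf{Step 2: The hypotheses}. Let $P_0$ be uniform on $Q_0^q\times[0,1]^{d-q(k+r)}$. The number $\nu$ of caps over all $q$ blocks satisfies $\nu\mu\asymp q\eta$. For small $c$, each cap has $P_0$-probability at most $1/(4n)$, and their union has probability at most $1/2$. By independence of the blocks, the event of lying in a given cap and in no other has probability at least $c'\mu$.

For $\sigma\in\{0,1\}^\nu$, let $f_\sigma$ be the uniform density on the set left after removing the caps marked by $\sigma$. In case (a), we place the blocks on the $q$ disjoint cliques, and then $f_\sigma\in\cF_G$. In case (b), the constraints involving a given $a$ in a given block are convex in the $r$ linear forms $(y,\,t-\langle a,v\rangle)$. The remaining constraints use at most $d$ coordinate axes. So all the $f_\sigma$ lie in $\cF(\cE)$ for one dictionary of at most $qI^k+d\le m$ subspaces, which we pad with lines if necessary.

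\textbf{Step 3: Assouad's lemma}. Let $\mathrm{Ham}$ denote Hamming distance. By Step~2, $h^2(f_\sigma,f_{\sigma'})\ge c'\mu\,\mathrm{Ham}(\sigma,\sigma')$. If $\mathrm{Ham}(\sigma,\sigma')=1$, the laws of the two samples are within $1/2$ in total variation. By Assouad's lemma \citep[Theorem~2.12]{Tsybakov2009}, every estimator $\hat\sigma$ then has $\max_\sigma\E\,\mathrm{Ham}(\hat\sigma,\sigma)\ge\nu/4$. Given a density estimator, let $f_{\hat\sigma}$ be the hypothesis nearest to it in Hellinger distance. We deduce that
\[
\mathcal{R}_n\ge c'\mu\nu/16\asymp\min\bigl\{1,\ q(I^k/n)^{2/(r+1)}\bigr\}.
\]
This proves (a). It also proves (b), because there $q\asymp d$ and $I^k\asymp m/d$.
\end{prooftitle}

\begin{prooftitle}{of Proposition~\ref{Prop:compute}}
Let $\lambda(x)=(\lambda_{ij}(x))$ be a measurable choice of optimal weights in \eqref{Eq:tent} at $y$. Then $V_{y'}(x)\le V_y(x)+\langle\lambda(x),y'-y\rangle$ for all $y'$ and all $x\in Q$. By Jensen's inequality, if $Z$ has density $f_y$, then
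\[
J(y')\ge J(y)+\bigl\langle n^{-1}\mathbf{1}-\E\lambda(Z),\,y'-y\bigr\rangle.
\]
Thus $J$ is convex, and $n^{-1}\mathbf{1}-\lambda(Z)$ is an unbiased estimate of a subgradient, with norm at most $\sqrt m$. The diameter of $\cY$ is at most $6nd$.

With the step size in Table~\ref{Tab:code}, the expected error of averaged projected stochastic subgradient descent is at most the diameter times the norm bound, divided by $\sqrt T$ \citep[Section~2.2]{NJLS2009}. With exact sampling, we therefore have $\E J(\bar y)-\min_{\cY}J\le n^{-2}$, so the error exceeds $1/n$ with probability at most $1/n$. Approximate sampling changes this probability by at most $1/n$. The accuracy claim now follows from Proposition~\ref{Prop:exist} and the inequality $\Pn\log f_{\bar y}\ge-J(\bar y)$.

For the running time, we use the following consequence of \citet{LV2006,LV2007}. Suppose that a convex body lies between known concentric balls of radii $r_1<r_2$, and that a convex function on it, with values in $[0,M]$, can be evaluated together with membership of the body. Then the associated log-concave density can be sampled, to within $\tau$ in total variation, with a number of evaluations and operations polynomial in $d$, $M$, $1/\tau$ and $\log(r_2/r_1)$.

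Here $M=4nd$, and each linear program \eqref{Eq:tent} can be solved in polynomial time by listing its basic solutions. Let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of the sample covariance matrix. Centred numbers $t_1,\ldots,t_n$ with mean square $\sigma^2$ satisfy $|t_i|\le\sqrt n\sigma$ and $\sigma^2\le\max_it_i\cdot|\min_it_i|$. Applying this in every direction shows that the convex hull of the data, and hence $Q$, contains the ball of radius $(\lambda_{\min}/n)^{1/2}$ about the sample mean. Also, $Q$ lies in the coordinate bounding box of the data, and hence in the concentric ball of radius $(nd\lambda_{\max})^{1/2}$. So $r_2/r_1\le n\sqrt{d\kappa}$. Since $d\le rm$, the proof is complete.
\end{prooftitle}

\end{document}
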